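\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\kk}{\mathbf{k}}

\title{A Short Proof of Global Existence and Exponential Decay for Two-Dimensional Compressible Nematic Liquid Crystal Flows with Large Data and Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lei and Wang proved that two-dimensional compressible nematic flows with a planar director and bulk viscosity $\rho^\beta$, $\beta>4/3$, have unique global strong solutions for large data with vacuum, and that these solutions decay exponentially. Their result covers the torus and simply connected bounded domains. We give a shorter proof, which treats both geometries at once and works for every $\beta>1$. We bound the density by estimating the effective viscous flux on one short time interval, whose length is chosen in terms of the maximum of the density. On that interval the basic energy already controls the pressure. No higher moments of the density, commutator estimates or Green's functions are needed.
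\end{abstract}

\section{Introduction and main results}

This paper concerns the system
\begin{equation}\label{sys}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)-\mu\Delta u-\na((\mu+\lambda)\div u)+\na P=-\na d\cdot\Delta d,\\
d_t+u\cdot\na d=\Delta d+|\na d|^2d,\qquad |d|=1,
\end{cases}
\end{equation}
for the density $\rho\ge0$, the velocity $u=(u^1,u^2)$ and the director $d=(d^1,d^2)$ of a nematic liquid crystal. The shear viscosity $\mu>0$ is constant, and
\[
P=\rho^\gamma,\qquad \lambda=\rho^\beta .
\]
We prescribe
\begin{equation}\label{data}
(\rho,\rho u,d)|_{t=0}=(\rho_0,\rho_0u_0,d_0).
\end{equation}
The domain $\Omega$ is either $\T^2=\mathbb R^2/\mathbb Z^2$ or a smooth, bounded, simply connected subset of $\mathbb R^2$. In the second case we require
\begin{equation}\label{bc}
u\cdot n=0,\qquad \curl u=-Au\cdot n^\perp,\qquad \partial_nd=0\qquad\text{on }\bd .
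\end{equation}
Here $n$ is the outer unit normal, $n^\perp=(n_2,-n_1)$, and $A\ge0$ is smooth. We fix smooth extensions of $n$ and $A$ to $\overline\Omega$. On $\T^2$ all boundary conditions and boundary integrals are to be omitted.

For constant $d$, \eqref{sys} is the compressible Navier--Stokes model of Vaigant--Kazhikhov \cite{VK}, who obtained large global strong solutions for $\beta>3$. Jiu--Wang--Xin \cite{JWX} admitted vacuum. Huang--Li \cite{HL} reached $\beta>4/3$ on the torus, and Fan--Li--Li \cite{FLL} did so in bounded domains. In the same range, Fan--Li--Wang \cite{FLW} proved a time-uniform density bound and exponential decay. Very recently, Fan--Jiang--Li--L\"u \cite{FJLL1,FJLL2} extended these results to a class of viscosities containing $\rho^\beta$ for all $\beta>1$. For global existence at $\beta=1$, see Fan--Huang--Lei \cite{FHL} and Li--Liang--Ye \cite{LLY}.

The full system \eqref{sys} is a simplified form of the Ericksen--Leslie model. Zhong--Zhou obtained large global strong solutions for $\beta>4/3$ when one component of $d_0$ has a positive lower bound; see \cite{ZZ} and the account in \cite{LW}. Lei--Wang \cite{LW} removed this restriction by working with the angle of $d$, and they also found the large-time behavior. Our purpose is to give a simpler proof of their theorems.

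We write $\int f=\int_\Omega f\,dx$, $\bar f=|\Omega|^{-1}\int f$, $\|f\|_p=\|f\|_{L^p(\Omega)}$ and $D_tf=\dot f=f_t+u\cdot\na f$. Further, $\na^\perp=(\partial_2,-\partial_1)$, $\curl u=\na^\perp\cdot u$, and
\[
\nu=2\mu+\lambda,\qquad G=\nu\div u-P,\qquad \omega=\curl u,\qquad V=\{z\in H^1(\Omega)^2: z\cdot n=0\text{ on }\bd\}.
\]
A strong solution is one for which the derivatives in \eqref{sys} are locally integrable and the equations hold almost everywhere. The data will satisfy, for some $q\in(2,\infty)$,
\begin{equation}\label{hyp}
\begin{gathered}
0\le\rho_0\in W^{1,q},\qquad M_0=\int\rho_0>0,\qquad u_0\in V,\\
\na d_0\in H^1,\qquad |d_0|=1,\qquad \partial_nd_0=0\ \text{ on }\bd .
\end{gathered}
\end{equation}
We say that a constant \emph{depends only on the data} if it depends only on $\Omega$, $A$, $\mu$, $\beta$, $\gamma$, $M_0$, $\|\rho_0\|_\infty$, $\|u_0\|_{H^1}$ and $\|\na d_0\|_{H^1}$.

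We state the periodic result first.

\begin{theorem}\label{th1}
Let $\Omega=\T^2$, $\beta>1$ and $\gamma>1$, and assume \eqref{hyp}. Then \eqref{sys}--\eqref{data} has exactly one global strong solution such that, for all $T<\infty$,
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];W^{1,q}),\quad \rho_t\in L^\infty(0,T;L^2),\\
u,\na d\in L^\infty(0,T;H^1)\cap L^{(q+1)/q}(0,T;W^{2,q}),\\
\sqrt t\,u,\sqrt t\,\na d\in L^2(0,T;W^{2,q})\cap L^\infty(0,T;H^2),\\
\sqrt t\,u_t,\sqrt t\,\na d_t,\sqrt t\,\na^3d\in L^2(0,T;H^1),\\
\rho u\in C([0,T];L^2),\quad \sqrt\rho\,u_t,\na d_t,\na^3d\in L^2(\Omega\times(0,T)).
\end{cases}
\end{equation}
There is a constant $C$ depending only on the data such that
\begin{equation}\label{bound}
\sup_{t\ge0}\|\rho(t)\|_\infty\le C .
\end{equation}
For each $p\in[1,\infty)$ there are $C,\alpha>0$, depending only on $p$ and the data, such that for $t\ge1$
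\begin{equation}\label{decay}
\|\rho-\bar\rho_0\|_p+\|\na u\|_p+\|\na d-\kk\otimes d^\perp\|_{H^2}+\|d_t+(m_0\cdot\kk)d^\perp\|_{H^1}\le Ce^{-\alpha t}.
\end{equation}
Here $d^\perp=(-d^2,d^1)$ and, with $e_1,e_2$ the standard basis,
\begin{equation}\label{km}
m_0=\frac1{M_0}\int\rho_0u_0,\qquad \kk=(k_1,k_2),\qquad k_i=\int_0^1(d_0^\perp\cdot\partial_id_0)(x+se_i)\,ds .
\end{equation}
\end{theorem}

Its counterpart with boundary is the following.

\begin{theorem}\label{th2}
Let $\Omega$ be smooth, bounded and simply connected, let $\beta>1$ and $\gamma>1$, and assume \eqref{hyp}. Then \eqref{sys}--\eqref{bc} has exactly one global strong solution in the class \eqref{class}. It satisfies \eqref{bound}, and \eqref{decay} with $\kk=0$, with the same dependence of the constants.
\end{theorem}

As in \cite{CL,LW}, the decay forces the density gradient to grow when vacuum is present.

\begin{theorem}\label{th3}
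In either theorem, suppose that $\rho_0$ vanishes at some point, and let $\alpha$ be the rate in \eqref{decay} for $p=2$. For $2<r\le q$ there is $c>0$, depending only on $r$ and the data, such that $\|\na\rho(t)\|_r\ge c\,e^{\alpha(r-2)t/r}$ for $t\ge1$.
\end{theorem}

\begin{remark}
For $\beta>4/3$ these are Theorems 1.1--1.3 of \cite{LW}. The range $1<\beta\le4/3$ was left open there and needs no extra argument here. For constant $d$ that range is due to \cite{FJLL1,FJLL2}. We do not treat the nearly linear viscosities of those papers, or the endpoint $\beta=1$.
\end{remark}

Let us explain where the proof becomes simpler. The main task is to bound the maximum $R$ of the density, starting from
\begin{equation}\label{Lam}
D_t\Lambda(\rho)+P=-G,\qquad \Lambda(\rho)=2\mu\log\rho+\rho^\beta/\beta .
\end{equation}
The $H^1$ estimate of the velocity involves $\int G^2/\nu$, which is comparable to the compressive part of the dissipation only up to $\int P^2/\nu$. In \cite{FLW,LW,FJLL1,FJLL2} this last quantity is first bounded independently of $R$. That requires high moments of the density, which come from a commutator estimate for the momentum potential. The time-uniform arguments of \cite{FLW,LW,FJLL2} also need space-time bounds for the tails of $\rho$ and for $\rho-\bar\rho$. After this, \cite{LW} uses a higher moment of the velocity, further commutator estimates on the torus, and a conformally transplanted Green's function in bounded domains.

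We omit all these steps and accept the trivial bound
\[
\int P^2/\nu\le CK,\qquad K=R^{(\gamma-\beta)_+}.
\]
On a time interval of length comparable to $1/K$, this loss integrates to a constant, and we obtain $\int\|G\|_\infty\,dt\le C_\ep R^{1+\ep}$. Such an interval is still long enough. Consider a particle that reaches density $R$ at its end. Either its density has risen from $R/2$, so that $\Lambda$ has gained $cR^\beta$, or the term $P$ in \eqref{Lam} has contributed $cR^\gamma/K$. In both cases $R^{\min\{\beta,\gamma\}}\le C_\ep R^{1+\ep}$. The resulting bound is automatically uniform in time.

This choice of interval is the new point, and the other ingredients have earlier sources. The angle formulation and the $L^4$ bound for its gradient are from \cite{LW}. The estimates for $\dot u$ go back to Hoff \cite{H}, the logarithmic form of the first one to \cite{D,HL}, and the handling of slip boundary terms to Cai--Li \cite{CL}. The scheme of combining two logarithmic energy estimates with an interpolation inequality for $\|G\|_\infty$ is that of Fan--Jiang--Li--L\"u \cite{FJLL1,FJLL2}. The tangential correction of $\dot u$, and the use of interpolation instead of Hardy spaces for the cubic terms, appear in \cite{FJLL1}. In \cite{FHL} the damping in \eqref{Lam} is also set against the pressure part of the flux energy, by means of a corrected energy and a splitting of the time axis. All the nonlinear estimates we need are proved below. We quote only interpolation inequalities and standard linear theory.

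Section 2 contains these tools and the local theory. Section 3 gives the a priori estimates for both domains, and Section 4 completes the proofs.

\section{Preliminaries}

We use the following Gagliardo--Nirenberg inequalities \cite{N,LSU}.

\begin{lemma}
For $2\le p<\infty$ and $0<\ep\le1/4$, with $C$ depending only on $\Omega$,
\begin{gather}
\|f\|_p\le C\sqrt p\,\|f\|_2^{2/p}\|f\|_{H^1}^{1-2/p},\label{gn1}\\
\|f\|_\infty^2\le C\|f\|_2\|f\|_{H^2},\qquad \|\na f\|_{8/3}^2\le C\|f\|_4\|f\|_{H^2},\label{gn2}\\
\|f\|_\infty\le C_\ep\|f\|_2^{\ep}\|f\|_{H^1}^{1-3\ep}\|f\|_{W^{1,4}}^{2\ep}.\label{gn3}
\end{gather}
\end{lemma}

Inequality \eqref{gn3} combines \eqref{gn1} with $\|f\|_\infty\le C_\ep\|f\|_p^{1-2\ep}\|f\|_{W^{1,4}}^{2\ep}$ for $p=2/\ep-4$.

In the next lemma, \eqref{dc} and \eqref{helm} are the $L^p$ theory of the Laplacian \cite{ADN,W}. For the Beale--Kato--Majda type inequality \eqref{bkm}, see \cite{BKM,CL,FLL}. It is used only after the density has been bounded.

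\begin{lemma}
Let $1<p<\infty$, $2<q<\infty$ and $j\in\{0,1,2\}$. If $z\in V$, if $g=0$ on $\bd$, and if $u\in W^{2,q}$ satisfies \eqref{bc}, then
\begin{gather}
\|\na z\|_{W^{j,p}}\le C(\|\div z\|_{W^{j,p}}+\|\curl z\|_{W^{j,p}}),\label{dc}\\
\|\na f\|_p+\|\na g\|_p\le C\|\na f+\na^\perp g\|_p,\label{helm}\\
\|\na u\|_\infty\le C(1+\|\div u\|_\infty+\|\curl u\|_\infty)\log(e+\|u\|_{W^{2,q}}).\label{bkm}
\end{gather}
In a bounded domain one also has $\|z\|_2\le C\|\na z\|_2$.
\end{lemma}

Three elementary inequalities deal with vacuum and with the boundary.

\begin{lemma}
Let $\rho\ge0$, $\int\rho=M_0>0$ and $\|\rho\|_\gamma\le C_0$. Then, with $C=C(\Omega,\gamma,M_0,C_0)$,
\begin{equation}\label{poin}
\|f\|_{H^1}\le C\|\na f\|_2+C\Big|\int\rho f\Big|,\qquad
\|f\|_{H^1}\le C\|\na f\|_2+C\|f\|_{L^2(\{\rho\le2\bar\rho\})}.
\end{equation}
For $u\in V$ and $g\in H^2$,
\begin{equation}\label{tang}
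\Big|\int_\bd Au\cdot\na g\Big|\le C(\Omega,A)\|u\|_{H^1}\|\na g\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{poin} it suffices to bound $\bar f$. This follows from Poincar\'e's inequality, because $M_0\bar f=\int\rho f-\int\rho(f-\bar f)$ and $|\{\rho\le2\bar\rho\}|\ge|\Omega|/2$. Since $u=(u\cdot n^\perp)n^\perp$ on $\bd$, the integral in \eqref{tang} equals $\int\na^\perp(Au\cdot n^\perp)\cdot\na g$.
\end{proof}

Following \cite{LW}, we replace $d$ by its angle. In a bounded domain we always set $\kk=0$.

\begin{lemma}\label{lift}
Let $d:\overline\Omega\times[0,T]\to\mathbb S^1$ be continuous, with $d(0)=d_0\in H^2$. Then $d=(\cos\theta,\sin\theta)$, where $\theta=\phi+\kk\cdot x$ and $\phi$ is continuous on $\overline\Omega\times[0,T]$. In terms of
\[
w=\na\theta=\kk+\na\phi,\qquad h=\Delta\phi,
\]
the condition $\partial_nd=0$ becomes $w\cdot n=0$, and \eqref{sys} becomes
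\begin{equation}\label{ang}
\rho_t+\div(\rho u)=0,\qquad \rho\dot u=\na G+\mu\na^\perp\omega-hw,\qquad \phi_t+u\cdot w=h .
\end{equation}
\end{lemma}

\begin{proof}
Lift $d$ on the simply connected set $\overline\Omega\times[0,T]$, or on $\mathbb R^2\times[0,T]$ in the periodic case. In that case $\theta(x+e_i,t)-\theta(x,t)$ is continuous with values in $2\pi\mathbb Z$. It is therefore constant, and at $t=0$ it equals $k_i$. Locally $\theta$ is a smooth function of $d$. The chain rule gives $d_t=\theta_td^\perp$, $\partial_id=w_id^\perp$ and $\Delta d+|\na d|^2d=hd^\perp$, and \eqref{ang} follows.
\end{proof}

Let $(\na u)_{ij}=\partial_ju^i$, and put
\[
\Sigma(w)=w\otimes w-\tfrac12|w|^2I,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad S=GI+\mu\omega J-\Sigma(w).
\]
Since $\curl w=0$, we have $\div\Sigma(w)=hw$. Hence
\begin{equation}\label{stress}
\rho\dot u=\div S\ \text{ in }\Omega,\qquad Sn=(G+\tfrac12|w|^2)n-\mu Au\ \text{ on }\bd,
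\end{equation}
and so
\begin{equation}\label{weak}
\int\rho\dot u\cdot\varphi+\int S:\na\varphi+\mu\int_\bd Au\cdot\varphi=0\qquad\text{for all }\varphi\in V.
\end{equation}

We need local solutions only for positive density. Fix $\ell=\max\{q,5\}$ and let
\[
\mathcal W_T=L^\ell(0,T;W^{2,\ell})\cap W^{1,\ell}(0,T;L^\ell).
\]
We recall the linear parabolic theory \cite{S,LSU}. Let $a,b$ be positive and continuous on $\overline\Omega\times[0,T]$, and let $u_0\in W^{2-2/\ell,\ell}$ satisfy \eqref{bc}. Then $au_t-\mu\Delta u-b\na\div u=f$, with \eqref{bc} and $u(0)=u_0$, has a unique solution, and
\begin{equation}\label{mr}
\|u\|_{\mathcal W_T}\le C\big(\|f\|_{L^\ell(\Omega\times(0,T))}+\|u_0\|_{W^{2-2/\ell,\ell}}\big).
\end{equation}
The same $C$ serves on shorter intervals. (The complementing condition holds because the principal part in a half-plane is solved by reflection.) The same statement holds for the Neumann heat equation.

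\begin{lemma}\label{local}
Let $\rho_0\in W^{1,\ell}$ with $\min\rho_0>0$, and let $u_0,\phi_0\in W^{2-2/\ell,\ell}$ satisfy the boundary conditions. For some $T>0$, \eqref{ang} has a solution with these initial values and boundary conditions such that
\begin{equation}\label{reg}
0<\rho\in C([0,T];W^{1,\ell}),\qquad u,\phi\in\mathcal W_T .
\end{equation}
Every such solution has $u_t\in L^2(\tau,T;H^1)$, $\phi_t\in L^2(\tau,T;H^2)$ and $\phi_{tt}\in L^2(\tau,T;L^2)$ for $\tau>0$. If $\phi_0\in H^2$, then $\phi\in C([0,T];H^2)\cap L^2(0,T;H^3)$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of pairs $(\hat u,\hat\phi)$ with the given initial and boundary values and with norm at most $L$ in $\mathcal W_T$. Since $\ell>4$, the functions $\hat u,\na\hat u,\na\hat\phi$ are bounded, uniformly on $\mathcal B$ and in $T\le1$. Solve the continuity equation with velocity $\hat u$ by characteristics. Its solution $\rho$ is bounded in $C([0,T];W^{1,\ell})$, and $\sup|\rho-\rho_0|\to0$ as $T\to0$, uniformly on $\mathcal B$. Next solve $\phi_t-\Delta\phi=-\hat u\cdot(\kk+\na\hat\phi)$, and then
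\begin{align*}
\rho_0u_t-\mu\Delta u-(\mu+\lambda(\rho_0))\na\div u
={}&(\rho_0-\rho)\hat u_t+(\lambda(\rho)-\lambda(\rho_0))\na\div\hat u+\div\hat u\,\na\lambda(\rho)\\
&-\rho\hat u\cdot\na\hat u-\na P(\rho)-\Delta\phi\,(\kk+\na\phi).
\end{align*}
Except for the very last one, all the source terms tend to zero in $L^\ell(\Omega\times(0,T))$ as $T\to0$, uniformly on $\mathcal B$. For $T$ small in terms of $L$, \eqref{mr} thus bounds first $\phi$ and then $u$ independently of $L$. For large $L$ we obtain a map of the weakly compact convex set $\mathcal B$ into itself. It is weakly continuous, since weak convergence in $\mathcal B$ implies uniform convergence of $\hat u,\na\hat u,\na\hat\phi,\rho$ and $\na\phi$. The Schauder--Tychonoff theorem gives a solution.

For any solution with \eqref{reg}, the functions $u,\na u,w$ are bounded and $\rho_t\in L^\infty(0,T;L^\ell)$. The equations differentiated in time are
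\begin{gather*}
\phi_{tt}-\Delta\phi_t+u\cdot\na\phi_t=-u_t\cdot w,\\
(\rho u_t)_t+\rho u\cdot\na u_t-\mu\Delta u_t-\na((\mu+\lambda)\div u_t)=-(\rho u)_t\cdot\na u+\na(\lambda_t\div u-P_t)-\div\Sigma(w)_t .
\end{gather*}
The first source is in $L^2_tL^2_x$. The second is in $L^2_tV'$ once $w_t\in L^2_tL^2_x$. The linear energy estimates, applied in this order to time difference quotients with a cutoff near $t=0$, give the regularity of the time derivatives. The last assertion follows from $u\cdot w\in L^2(0,T;H^1)$.
\end{proof}

\section{A priori estimates on $\T^2$ and on bounded domains}

Let $\beta,\gamma>1$, and let $(\rho,u,\phi)$ be a solution on $[0,T]$ as in Lemma \ref{local}, with smooth initial values. On $\T^2$ we assume $m_0=0$, which Section 4 arranges by a Galilean transformation. Then $\int\rho u=\int\rho\dot u=0$. Also $|\kk|\le\|\na d_0\|_2$, because $\kk$ is the mean of $w$.

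The letter $N$ denotes positive exponents that depend only on $\beta$ and $\gamma$. A parameter $\ep\in(0,1/4]$ will be fixed in Lemma \ref{dens} in terms of $\beta$ and $\gamma$, and \emph{$N$ never depends on $\ep$}. Unless stated otherwise, $C$ and $c$ depend only on the data, on $\ep$, and on any Lebesgue exponent in the statement. They do not depend on $T$ or on $\min\rho_0$.

\subsection{A priori estimates (I): upper bound of the density}

The energy and its dissipation are
\begin{align*}
E&=\int\Big(\frac12\rho|u|^2+\frac{P-P(\bar\rho)}{\gamma-1}+\frac12|\na\phi|^2\Big),\\
D&=\int\big(\nu(\div u)^2+\mu\omega^2+h^2\big)+\mu\int_\bd A|u|^2 .
\end{align*}

\begin{lemma}\label{energy}
We have $E'+D=0$, $\|u\|_{H^1}^2+\|\na\phi\|_{H^1}^2\le CD$, and
\begin{equation}\label{en}
\sup_{[0,T]}\big(E+\|\rho\|_\gamma+\|w\|_4\big)+\int_0^TD\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
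Test the second equation of \eqref{ang} with $u$ and the third with $-h$. The coupling terms cancel, and $E'+D=0$. Together with \eqref{dc} and \eqref{poin}, this gives everything except the bound for $\|w\|_4$.

Since $w_t+\na(u\cdot w)=\Delta w$, the function $g=|w|^2$ satisfies $\dot g-\Delta g\le2|\na u|g$. On $\bd$ we have $\partial_ng=2(w\cdot\na)w\cdot n=-2(w\cdot\na)n\cdot w\le Cg$. Testing with $g$, and using \eqref{gn1} and the trace inequality, we get
\[
\frac12\frac d{dt}\|g\|_2^2+\|\na g\|_2^2\le C(1+\|\na u\|_2)\|g\|_2\|g\|_{H^1}.
\]
Thus $\frac d{dt}\|g\|_2^2\le C(1+D)\|g\|_2^2$. Moreover $\|g\|_2^2\le C\|w\|_2^2\|w\|_{H^1}^2\le C(1+D)$. So $\|g\|_2\le C$ at some point of each unit time interval, and also at $t=0$. Apply Gr\"onwall's inequality from these times.
\end{proof}

Let $R\ge1$ be any number with $\rho\le R$ on $\overline\Omega\times[0,T]$, and put $K=R^{(\gamma-\beta)_+}$. The constants $C$ and $c$ do not depend on $R$. By \eqref{en},
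\begin{equation}\label{press}
P/\nu\le CK,\qquad \int P^2/\nu\le CK .
\end{equation}

Set $B(y,z)=\big((y\cdot\na)n\cdot z\big)n$, with $B=0$ on $\T^2$. If $\varphi$ is tangent to $\bd$, then so is $u\cdot\na\varphi+B(u,\varphi)$, because $u\cdot\na(\varphi\cdot n)=0$ there. In particular,
\[
v=\dot u+B(u,u)\in V .
\]
We measure the solution at three levels:
\[
X^2=K+D,\qquad Y^2=X^4+\|\sqrt\rho\,v\|_2^2+\|w_t\|_2^2,\qquad Z^2=Y^3+\|v\|_{H^1}^2+\|w_t\|_{H^1}^2 .
\]
Note that $1\le K\le X^2\le Y$ and $XY\le Y^{3/2}\le Z$. We also write
\[
U=|u|+|\na u|+(|G|+P)/\nu .
\]

\begin{lemma}\label{static}
For $2\le p<\infty$ and almost every time,
\begin{gather}
\|u\|_{H^1}+\|w\|_{H^1}+\|U\|_2\le CX,\qquad \|G\|_2\le CR^{\beta/2}X,\label{s1}\\
\|w\|_{H^2}+\|w\|_\infty^2+\|\dot w\|_2+\|\sqrt\rho\,|u|^2\|_2+\|\sqrt\rho\,\dot u\|_2\le CY,\label{s2}\\
\big\||\na u||w|+|u||\na w|\big\|_2\le C\|u\|_{H^1}Y^{1/2},\label{s3}\\
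\|\na G\|_p+\|\na\omega\|_p\le C\big(\|\rho\dot u\|_p+\|hw\|_p+\|u\|_{W^{1,p}}\big),\label{s4}\\
\|G\|_{H^1}+\|\omega\|_{H^1}+\|U\|_p\le CR^{1/2}Y,\qquad \|U\|_4^2\le CR^\beta XY.\label{s5}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{press}, $\int G^2/\nu\le CX^2$. This and Lemma \ref{energy} give \eqref{s1}. By \eqref{gn2} and \eqref{en}, the left side of \eqref{s3} is at most
\[
\|\na u\|_2\|w\|_\infty+\|u\|_8\|\na w\|_{8/3}\le C\|u\|_{H^1}\|w\|_{H^2}^{1/2}.
\]
Since $\na h=w_t+\na(u\cdot w)$, \eqref{dc} yields $\|w\|_{H^2}\le CY+CX\|w\|_{H^2}^{1/2}$, so $\|w\|_{H^2}\le CY$. Also $\int\rho|u|^4\le C\|\rho\|_\gamma\|u\|_{H^1}^4\le CX^4$. This proves \eqref{s2} and \eqref{s3}.

To get \eqref{s4}, apply \eqref{helm} to $G$ and $\mu(\omega+Au\cdot n^\perp)$, and use \eqref{ang}. For $p=2$ its right side is at most $CR^{1/2}Y$. The second inequality in \eqref{poin} and $\int G^2/\nu\le CX^2$ then bound $\|G\|_{H^1}$. Finally, \eqref{dc} gives
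\[
\|U\|_p\le C\big(X+\|G\|_p+\|\omega\|_p+\|P/\nu\|_p\big),
\]
where $\|P/\nu\|_2\le CX$ and $\|P/\nu\|_\infty\le CY$. Now \eqref{gn1} gives both bounds for $U$ in \eqref{s5}.
\end{proof}

The next two lemmas are the energy estimates for derivatives. Only in the first does the power of $R$ matter.

\begin{lemma}\label{first}
There is a function $E_1$ with $cX^2\le E_1\le CX^2$ and
\begin{equation}\label{E1}
E_1'+cY^2\le CR^{1+N\ep}X^4 .
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{stress} with $\dot u$ gives
\begin{equation}\label{t1}
\int\rho|\dot u|^2+\int S:\na\dot u+\frac\mu2\frac d{dt}\int_\bd A|u|^2
=-\int_\bd\Big(G+\frac{|w|^2}2\Big)B(u,u)\cdot n-\frac\mu2\int_\bd Au\cdot\na|u|^2 .
\end{equation}
By the trace theorem, \eqref{tang} and Lemma \ref{static}, the right side is at most
\[
C\big(\|G\|_{H^1}+\|w\|_\infty^2+\|\na u\|_4\big)X^2\le CR^{1/2}X^2Y .
\]
Put $\Pi=G^2/(2\nu)+\mu\omega^2/2-\Sigma(w):\na u$. From $\na\dot u=D_t\na u+\na u\na u$ and $\div u=(G+P)/\nu$ we find
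\[
S:\na\dot u=\dot\Pi+\tfrac12G^2D_t(1/\nu)+G\,D_t(P/\nu)+D_t\Sigma(w):\na u+S:(\na u\na u).
\]
The continuity equation gives $|\dot\nu|\le\beta\nu|\div u|$ and $\dot P=-\gamma P\div u$. Also $\int\dot\Pi=\frac d{dt}\int\Pi-\int\Pi\div u$. Therefore
\begin{equation}\label{t2}
\Big|\int S:\na\dot u-\frac d{dt}\int\Pi\Big|\le C\int(|G|+|\omega|)U^2+C\int\big(|w|^2U^2+|w||\dot w|U\big).
\end{equation}
The last integral is at most $C(X^2Y+XY^{3/2})$. For the other one, H\"older's inequality, \eqref{gn1} and Lemma \ref{static} give
\begin{align*}
\int(|G|+|\omega|)U^2&\le\big(\|G\|_{1/\ep}+\|\omega\|_{1/\ep}\big)\|U\|_2^{2-4\ep}\|U\|_4^{4\ep}\\
&\le C(R^{\beta/2}X)^{2\ep}(R^{1/2}Y)^{1-2\ep}X^{2-4\ep}(R^\beta XY)^{2\ep}\le CR^{1/2+N\ep}X^2Y .
\end{align*}
Next, testing $w_t=\na h-\na(u\cdot w)$ with $w_t$ and using \eqref{s3}, we get
\begin{equation}\label{t3}
\frac12\frac d{dt}\|h\|_2^2+\|w_t\|_2^2\le CXY^{3/2}.
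\end{equation}

Define
\[
E_1=C_1K+\int\Big(\Pi+\frac{h^2}2\Big)+\frac\mu2\int_\bd A|u|^2 .
\]
By \eqref{en}, $|\int\Sigma(w):\na u|\le CD^{1/2}$. In view of \eqref{press}, $E_1$ is thus comparable to $X^2$ when $C_1$ is large. Combining \eqref{t1}--\eqref{t3}, we obtain
\[
E_1'+\|\sqrt\rho\,\dot u\|_2^2+\|w_t\|_2^2\le CR^{1/2+N\ep}X^2Y+CXY^{3/2}.
\]
Since $Y^2\le C(X^4+\|\sqrt\rho\,\dot u\|_2^2+\|w_t\|_2^2)$, Young's inequality gives \eqref{E1}.
\end{proof}

\begin{lemma}\label{second}
There is a function $E_2$ with $cY^2\le E_2\le CY^2$ and
\begin{equation}\label{E2}
E_2'+cZ^2\le CR^NY^3 .
\end{equation}
\end{lemma}

\begin{proof}
All error terms will be bounded by
\[
\Gamma=R^\beta\big(\|U\|_4\|u\|_{W^{1,4}}+Y\|u\|_{H^1}\big)+Y^{1/2}\|w_t\|_2 .
\]
By Lemma \ref{static}, $\Gamma\le CR^NY^{3/2}$.

Let $\varphi\in V$ be smooth and independent of time. Differentiate \eqref{weak} in $t$, and subtract \eqref{weak} for the test field $u\cdot\na\varphi+B(u,\varphi)$. The second derivatives of $\varphi$ cancel, because
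\[
\frac d{dt}\int S:\na\varphi-\int S:\na(u\cdot\na\varphi)=\int(\dot S+S\div u):\na\varphi-\int S:(\na\varphi\na u).
\]
On $\bd$ we have $u_t\cdot\varphi-u\cdot(u\cdot\na)\varphi=v\cdot\varphi-u\cdot\na(u\cdot\varphi)$. With $Q=\dot S-\nu(\div v)I-\mu(\curl v)J$, the result is
\begin{equation}\label{veq}
\frac d{dt}\int\rho v\cdot\varphi-\int\rho v\cdot(u\cdot\na)\varphi+\int\big(\nu\div v\div\varphi+\mu\curl v\curl\varphi\big)+\mu\int_\bd Av\cdot\varphi=F(\varphi),
\end{equation}
where
\begin{align*}
F(\varphi)={}&\int\rho\big(D_t[B(u,u)]\cdot\varphi+\dot u\cdot B(u,\varphi)\big)+\mu\int_\bd Au\cdot\na(u\cdot\varphi)\\
&+\int S:\big(\na\varphi\na u-(\div u)\na\varphi+\na B(u,\varphi)\big)-\int Q:\na\varphi .
\end{align*}
The first term of $F$ is at most
\[
C\int\rho(|u|^2+|\dot u|)|u||\varphi|\le CR^{1/2}Y\|u\|_4\|\varphi\|_4 .
\]
By \eqref{tang}, the second is at most $C\|u\|_{H^1}\|u\|_{W^{1,4}}\|\varphi\|_{H^1}$. For the last two, note that $D_t\na u=\na v-\na B(u,u)-\na u\na u$. With the formulas for $\dot\nu$ and $\dot P$, this gives
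\[
|Q|+|S|(|u|+|\na u|)\le C(\nu U+|w|^2)(|u|+|\na u|)+C|w||\dot w| .
\]
By \eqref{s2} and \eqref{s3}, the right side has $L^2$ norm at most $C\Gamma$. Altogether $|F(\varphi)|\le C\Gamma\|\varphi\|_{H^1}$.

By density, \eqref{veq} is an equation in $V'$. Away from $t=0$ we have $v\in L^2_tV$ by Lemma \ref{local}, and \eqref{veq} gives $(\rho v)_t\in L^2_tV'$. We may therefore test with $v$. By the continuity equation, the first two terms then become $\frac12\frac d{dt}\int\rho|v|^2$. Moreover $\|v\|_{H^1}\le C(\|\div v\|_2+\|\curl v\|_2)$, where on $\T^2$ we use $\int\rho v=0$ and \eqref{poin}. Hence
\begin{equation}\label{v2}
\frac d{dt}\|\sqrt\rho\,v\|_2^2+c\|v\|_{H^1}^2\le C\Gamma^2 .
\end{equation}

Now differentiate the angle equation in $t$ and test with $-h_t$:
\[
\frac12\frac d{dt}\|w_t\|_2^2+\|h_t\|_2^2=\int(u_t\cdot w)h_t-\int\Sigma(w_t):\na u .
\]
Here we used $h_tw_t=\div\Sigma(w_t)$ and $u\cdot n=w_t\cdot n=0$. We have $\|w_t\|_{H^1}\le C\|h_t\|_2$, and
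\[
\|u_t\cdot w\|_2\le C\|u_t\|_4\le C\big(\|v\|_{H^1}+\|u\|_{W^{1,4}}^2\big),\qquad
\Big|\int\Sigma(w_t):\na u\Big|\le CY\|u\|_{H^1}\|w_t\|_{H^1}.
\]
So $\frac d{dt}\|w_t\|_2^2+c\|w_t\|_{H^1}^2\le C\|v\|_{H^1}^2+C\Gamma^2$. Adding a small fixed multiple $\eta$ of this to \eqref{v2}, we find
\begin{equation}\label{W}
W'+c\big(\|v\|_{H^1}^2+\|w_t\|_{H^1}^2\big)\le C\Gamma^2,\qquad W=\|\sqrt\rho\,v\|_2^2+\eta\|w_t\|_2^2 .
\end{equation}
By \eqref{E1}, $(E_1^2)'\le CR^NX^6\le CR^NY^3$. Thus $E_2=E_1^2+W$ satisfies \eqref{E2}.
\end{proof}

We first record what these inequalities give if the dependence on $R$ is ignored. Let $\sigma=\min\{1,t\}$ and $\Phi_p=\|G\|_{W^{1,p}}+\|\omega\|_{W^{1,p}}$.

\begin{lemma}\label{fixed}
For $2<p<\infty$ and $0<t\le T$,
\begin{equation}\label{fix}
X^2(t)+\sigma Y^2(t)+\int_{(t-1)_+}^t\big(Y^2+\sigma Z^2+\Phi_p^{1+1/p}+\sigma\Phi_p^2\big)\,ds\le C(R).
\end{equation}
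\end{lemma}

\begin{proof}
By \eqref{en}, the integral of $X^2$ over a unit interval is at most $C(R)$. Apply Gr\"onwall's inequality to $E_1'\le C(R)X^2E_1$, starting from $0$ or from a point of $[t-1,t]$ where $X\le C(R)$. This bounds $X$. Then \eqref{E1} bounds the integral of $Y^2$ over $[t',t]$, where $t'=(t-2)_+$. Next multiply $E_2'+cZ^2\le C(R)YE_2$ by $s-t'$ and apply Gr\"onwall's inequality on $[t',t]$. This bounds the terms $\sigma Y^2$ and $\sigma Z^2$.

Fix $a$ with $2/(p+1)<a<2/p$. Use \eqref{s4}, the bound $\|hw\|_p\le CXY$, and interpolation of $\rho v$ between $L^2$ and a large Lebesgue exponent. This gives
\begin{equation}\label{interp}
\Phi_p\le C(R)\big(Y+\|\rho v\|_p\big)\le C(R)Y^aZ^{1-a}=C(R)\,Y^a(\sqrt\sigma Z)^{1-a}\,\sigma^{-(1-a)/2}.
\end{equation}
In particular $\sigma\Phi_p^2\le C(R)\sigma Z^2$. On $[(t-1)_+,t]$ the function $Y^a(\sqrt\sigma Z)^{1-a}$ is bounded in $L^2$, and $\sigma^{-(1-a)/2}$ is bounded in $L^{2(p+1)/(p-1)}$. H\"older's inequality bounds $\Phi_p$ in $L^{1+1/p}$.
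\end{proof}

On an interval of length comparable to $1/K$, the dependence on $R$ is almost linear.

\begin{lemma}\label{window}
Let $0<\tau_0\le1$, $\tau=\tau_0/K$ and $3\tau\le t_0\le T$. Then, with $C$ depending also on $\tau_0$,
\[
\int_{t_0-\tau}^{t_0}\|G\|_\infty\,dt\le CR^{1+N\ep}.
\]
\end{lemma}

\begin{proof}
Let $I_j=[t_0-j\tau,t_0]$. By \eqref{en} and the choice of $\tau$,
\begin{equation}\label{w0}
\int_{I_3}X^2\,dt\le C .
\end{equation}
So $E_1\le CK$ at some time in $I_3\setminus I_2$. Divide \eqref{E1} by $E_1$ and integrate from that time. Since $E_1\ge c$ and $\log K\le CR$,
\begin{equation}\label{w1}
\int_{I_2}(Y/X)^2\,dt\le CR^{1+N\ep}.
\end{equation}
By \eqref{w0} and \eqref{w1}, $\int_{I_2}Y\,dt\le CR^N$. So $E_2\le CR^N$ at some time in $I_2\setminus I_1$. Divide \eqref{E2} by $E_2$ and integrate from that time:
\begin{equation}\label{w2}
\sup_{I_1}\log Y+\int_{I_1}(Z/Y)^2\,dt\le CR^N .
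\end{equation}

Put $\kappa=(1+\sup_{I_1}\log Y)^{-1}\in(0,1]$. Then $\kappa^{-1}\le CR^N$, and $Y^\kappa\le e$ on $I_1$. By H\"older's inequality and \eqref{gn1},
\[
\|\rho v\|_4^2\le\|\rho v\|_2^{1-\kappa}\|\rho v\|_{2(1+\kappa)/\kappa}^{1+\kappa}\le CR^2\kappa^{-1}Y^{1-\kappa}Z^{1+\kappa},
\]
with $C$ independent of $\kappa$. Also $\|hw\|_4^2\le\|h\|_4^2\|w\|_\infty^2\le CXY^2\le CYZ$ and $\|\rho B(u,u)\|_4\le CRY$. Since $Y\le Z$, \eqref{s4} and \eqref{s5} give
\[
\|G\|_{W^{1,4}}^2\le CR^NY^2(Z/Y)^{1+\kappa}.
\]
Insert this, \eqref{s1} and \eqref{s5} into \eqref{gn3}. With $\delta=\ep(1+\kappa)\le2\ep$, we obtain on $I_1$
\[
\|G\|_\infty\le CR^{1/2+N\ep}X^\ep Y^{1-\ep}(Z/Y)^{\delta}\le CR^{1/2+N\ep}\,X\,(Y/X)^{1-\delta}(Z/Y)^\delta .
\]
The last step uses $(Y/X)^{\ep\kappa}\le e$. Integrate, using H\"older's inequality with exponents $2$, $2/(1-\delta)$ and $2/\delta$. By \eqref{w0}--\eqref{w2}, the three factors contribute at most $C$, $CR^{1/2+N\ep}$ and $CR^{N\ep}$.
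\end{proof}

\begin{lemma}\label{dens}
There is a constant $C$ depending only on the data such that $\rho\le C$ on $\overline\Omega\times[0,T]$.
\end{lemma}

\begin{proof}
Fix $\ep$ so that $1+N\ep<\min\{\beta,\gamma\}$ for the exponent $N$ of Lemma \ref{window}.

Let $R_0=1+\|\rho_0\|_\infty$. Suppose that $\max\rho$ first reaches $2R_0$ at a time $t\le1$. Integrate \eqref{Lam} along a particle path, and apply Lemma \ref{fixed} on $[0,t]$ with $R=2R_0$ and $p=4$:
\[
\Lambda(2R_0)-\Lambda(R_0)\le\int_0^t\|G\|_\infty\,ds\le Ct^{1/5}.
\]
Hence $\rho\le2R_0$ up to a time $t_*\in(0,1]$ that depends only on the data.

Now let $R$ be the maximum of $\rho$ on $\overline\Omega\times[0,T]$, attained at $(x_0,t_0)$. We may assume $R>2R_0$, so that $t_0\ge t_*$. Take $\tau=t_*/(3K)$, and let $\varrho(t)$ be the density along the particle path through $(x_0,t_0)$. Let $t_1$ be the smallest time in $[t_0-\tau,t_0]$ such that $\varrho\ge R/2$ on $[t_1,t_0]$. By \eqref{Lam} and Lemma \ref{window},
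\[
\big[\Lambda(R)-\Lambda(\varrho(t_1))\big]+(t_0-t_1)(R/2)^\gamma\le CR^{1+N\ep}.
\]
Both terms on the left are nonnegative. If $t_1>t_0-\tau$, then $\varrho(t_1)=R/2$ and the first is at least $cR^\beta$. If $t_1=t_0-\tau$, the second equals $cR^\gamma/K=cR^{\min\{\beta,\gamma\}}$. In either case $R^{\min\{\beta,\gamma\}}\le CR^{1+N\ep}$, and so $R\le C$.
\end{proof}

\subsection{A priori estimates (II): higher order estimates}

From now on $R\ge1$ is the constant of Lemma \ref{dens}, so \eqref{fix} holds uniformly in time. Let $d=(\cos\theta,\sin\theta)$. Since $w$ is bounded in $H^1$, $d$ is bounded in $H^2$. Multiplication by $d^\perp$ is therefore uniformly bounded on $H^1$ and on $H^2$.

\begin{lemma}\label{dec}
The estimate \eqref{decay}, with $m_0\cdot\kk=0$, holds for $1\le t\le T$.
\end{lemma}

\begin{proof}
Let $\xi=\na\Delta^{-1}(\rho-\bar\rho)\in V$, with the periodic or Neumann inverse of the Laplacian. Then $\|\xi\|_{H^1}\le C\|\rho-\bar\rho\|_2$ and $\|\xi_t\|_2\le\|\rho u\|_2$. By \eqref{ang} and Lemma \ref{energy},
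\begin{align*}
\frac d{dt}\int\rho u\cdot\xi
&=\int\big(P-P(\bar\rho)-\nu\div u\big)(\rho-\bar\rho)-\mu\int_\bd Au\cdot\xi-\int hw\cdot\xi+\int\rho u\cdot\dot\xi\\
&\ge c\|\rho-\bar\rho\|_2^2-CD .
\end{align*}
As $\rho$ is bounded, $E$ is comparable to $\|\sqrt\rho\,u\|_2^2+\|\rho-\bar\rho\|_2^2+\|\na\phi\|_2^2$. For small $\eta'>0$, the function $\tilde E=E-\eta'\int\rho u\cdot\xi$ is thus comparable to $E$ and satisfies $\tilde E'+c\tilde E\le0$. Hence $E\le Ce^{-ct}$.

Let $t\ge1$, so that $Y\le C$. Then
\[
D=-E'=-\int\rho\dot u\cdot u+\int(P-P(\bar\rho))\div u-\int\na\phi\cdot w_t\le CE^{1/2}.
\]
By \eqref{s5}, $u$ is bounded in $W^{1,p}$ for every finite $p$. Interpolation now shows that $\|\rho-\bar\rho\|_p$ and $\|u\|_{W^{1,p}}$ decay exponentially.

In \eqref{W} we now have $\Gamma\le C(\|u\|_{W^{1,4}}+\|w_t\|_2)$. Moreover
\[
\|\phi_t\|_2\le\|h\|_2+\|u\|_4\|w\|_4\le CD^{1/2},\qquad \|w_t\|_2^2=-\int\phi_th_t\le CD^{1/2}\|w_t\|_{H^1}.
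\]
Young's inequality gives $W'+cW\le C(\|u\|_{W^{1,4}}^2+D)$. Since $W(1)\le C$, $W$ decays exponentially. So does
\[
\|\phi_t\|_{H^1}+\|\na\phi\|_{H^2}\le C\big(D^{1/2}+\|w_t\|_2\big),
\]
where we used \eqref{dc}, \eqref{s3} and $\na h=w_t+\na(u\cdot w)$. It remains to note that $\na d-\kk\otimes d^\perp=\na\phi\otimes d^\perp$ and $d_t=\phi_td^\perp$.
\end{proof}

The density gradient is handled by the usual logarithmic argument, as in \cite{HL}.

\begin{lemma}\label{high}
All the norms in \eqref{class}, and the norm of $(\rho u)_t$ in $L^2(\Omega\times(0,T))$, are bounded in terms of the data, $q$, $\|\rho_0\|_{W^{1,q}}$ and an upper bound for $T$. The same holds with $\ell$ in place of $q$.
\end{lemma}

\begin{proof}
In this proof $C$ has the dependence just stated. Put $y=e+\|\na\rho\|_q$. Since $\div u=(G+P)/\nu$ and $\beta,\gamma>1$, \eqref{dc} gives
\[
\|\div u\|_\infty+\|\omega\|_\infty\le C(1+\Phi_q),\qquad \|u\|_{W^{2,q}}\le C(1+\Phi_q)y .
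\]
The continuity equation and \eqref{bkm} then yield
\[
y'\le C\|\na u\|_\infty\,y+C\|\na^2u\|_q\le C(1+\Phi_q)^{1+1/q}\,y\log y .
\]
By \eqref{fix}, $y\le C$. Hence $\|u\|_{W^{2,q}}\le C(1+\Phi_q)$ and $\|\rho_t\|_2\le C$.

Next, $\|\na\div u\|_2\le C\|\na G\|_2+C(1+\|G\|_{2q/(q-2)})\|\na\rho\|_q\le CY$. We also have $u_t=v-B(u,u)-u\cdot\na u$, $\na h=w_t+\na(u\cdot w)$ and $\|u\cdot w\|_{H^2}\le C\|u\|_{H^2}\|w\|_{H^2}$. With \eqref{dc}, these give
\begin{gather*}
\|u\|_{H^2}+\|w\|_{H^2}+\|\phi_t\|_{H^1}+\|\sqrt\rho\,u_t\|_2+\|(\rho u)_t\|_2\le CY,\\
\|u_t\|_{H^1}+\|w\|_{H^3}+\|\phi_t\|_{H^2}\le C(Z+Y^2).
\end{gather*}
Since $\|w\|_{H^1}\le C$, the chain rule and \eqref{gn1} give $\|\na d\|_{H^j}\le C(1+\|w\|_{H^j})$ for $j\le3$. Also $\|d_t\|_{H^j}\le C\|\phi_t\|_{H^j}$ for $j\le2$. By \eqref{fix}, $\sqrt t\,Y$ is bounded, and $Y$ and $\sqrt t\,(Z+Y^2)$ are bounded in $L^2(0,T)$. Finally, $\|\na d\|_{W^{2,q}}\le CY^a(Z+Y^2)^{1-a}$ for $2/(q+1)<a<2/q$, and this is integrated in time exactly as \eqref{interp} was.
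\end{proof}

\section{Proofs of Theorems \ref{th1}--\ref{th3}}

\noindent\textbf{Proof of Theorems \ref{th1} and \ref{th2}.}
On $\T^2$, pass to $(\rho,u-m_0,d)(x+m_0t,t)$, as in \cite{FLW}. This preserves \eqref{sys}, the class \eqref{class} and $\kk$, and $|m_0|\le C$. In the new frame the time derivative of the director is $d_t+m_0\cdot\na d$. It differs from $d_t+(m_0\cdot\kk)d^\perp$ by $\sum_im_0^i(\partial_id-k_id^\perp)$. So it suffices to treat $m_0=0$.

\medskip
\emph{Smooth data with positive density.}
Extend the solution of Lemma \ref{local} to a maximal interval $[0,T^*)$, and suppose that $T^*<\infty$. By Lemma \ref{high} with exponent $\ell$, $\rho$ is bounded in $W^{1,\ell}$, $\rho_t$ is bounded in $L^2$, and $\div u\in L^1(0,T^*;L^\infty)$. Hence $\rho$ extends to a positive continuous function on $\overline\Omega\times[0,T^*]$. Near $T^*$ the fields $u$ and $w$ are bounded in $H^2$. So $u\cdot w$, $\rho u\cdot\na u$, $hw$ and $\na P$ are bounded in $L^\ell$, and
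\[
\|\div u\,\na\lambda\|_\ell\le\eta\|u\|_{W^{2,\ell}}+C_\eta\qquad\text{for every }\eta>0 .
\]
Now \eqref{mr}, with $a=\rho$ and $b=\mu+\lambda$, and its analogue for the heat equation give $u,\phi\in\mathcal W_{T^*}$. Lemma \ref{local} then continues the solution past $T^*$, a contradiction.

\medskip
\emph{General data.}
Let $\phi_0\in H^2$ be given by Lemma \ref{lift}. Choose smooth $(\rho_0^j,u_0^j,\phi_0^j)$ that satisfy the boundary conditions, have $\min\rho_0^j>0$, and converge to $(\rho_0,u_0,\phi_0)$ in $W^{1,q}\times H^1\times H^2$. For $u_0$ and $\phi_0$ one can truncate the eigenfunction expansions of the Laplacian with the respective boundary conditions. On $\T^2$, subtract from $u_0^j$ a constant, tending to zero, so that the total momentum vanishes.

The corresponding global solutions obey Lemmas \ref{dens}--\ref{high} uniformly in $j$. By the Aubin--Lions lemma, along a subsequence and for all $0<\tau<T$,
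\[
\rho^j\to\rho\ \text{ in }C(\overline\Omega\times[0,T]),\qquad d^j\to d\ \text{ in }C([0,T];W^{1,4}),\qquad u^j\to u\ \text{ in }C([\tau,T];W^{1,4}).
\]
There is also weak or weak-$*$ convergence in the norms of Lemma \ref{high}. The limit solves \eqref{sys} and \eqref{bc}. It attains \eqref{data}, since $\rho^ju^j$ is bounded in $H^1(0,T;L^2)$. The continuity equation with $u\in L^1(0,T;W^{2,q})$ gives $\rho\in C([0,T];W^{1,q})$. The rest of \eqref{class}, as well as \eqref{bound} and \eqref{decay}, follows by lower semicontinuity.

\medskip
\emph{Uniqueness.}
We use an energy argument of standard type; compare \cite{G}. Take two solutions in the class \eqref{class} with the same data. Their directors are continuous, so Lemma \ref{lift} applies, and we choose the same initial angle. Put $r=\rho_1-\rho_2$, $z=u_1-u_2$ and $\zeta=w_1-w_2$. Constants may now depend on $T$ and on both solutions. By \eqref{class} and \eqref{gn2}, the functions
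\begin{align*}
f&=1+\sum_{i=1,2}\big(\|\na u_i\|_\infty+\|u_i\|_\infty^2+\|w_i\|_\infty^2\big),\\
g&=1+\|\na u_2\|_\infty^2+\|\partial_tu_2+u_2\cdot\na u_2\|_4^2
\end{align*}
satisfy $f+tg\in L^1(0,T)$.

We have $r_t+\div(ru_1)=-\div(\rho_2z)$ and $\|\div(\rho_2z)\|_2\le C\|z\|_{H^1}$. Therefore
\[
\|r(t)\|_2^2\le Ct\int_0^t\|z\|_{H^1}^2\,ds .
\]
The difference of the inertial terms is
\[
\rho_1(z_t+u_1\cdot\na z+z\cdot\na u_2)+r(\partial_tu_2+u_2\cdot\na u_2).
\]
Subtract the two identities \eqref{weak} with $\varphi=z$, and use \eqref{dc} and \eqref{poin}. This gives
\[
\frac d{dt}\|\sqrt{\rho_1}\,z\|_2^2+c\|z\|_{H^1}^2\le Cf\big(\|\sqrt{\rho_1}\,z\|_2^2+\|\zeta\|_2^2\big)+Cg\|r\|_2^2 .
\]
Testing the difference of the angle equations with $-\div\zeta$ gives
\[
\frac d{dt}\|\zeta\|_2^2\le\|z\cdot w_1+u_2\cdot\zeta\|_2^2\le C\|z\|_{H^1}^2+Cf\|\zeta\|_2^2 .
\]
For small $\eta>0$, the function
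\[
y=\|\sqrt{\rho_1}\,z\|_2^2+\eta\|\zeta\|_2^2+\eta\int_0^t\|z\|_{H^1}^2\,ds
\]
thus satisfies $y'\le C(f+tg)y$. As $t\to0$, both $\zeta$ and $\rho_1z=\rho_1u_1-\rho_2u_2-ru_2$ tend to zero in $L^2$, while $z$ stays bounded in $L^2$. Hence $y(0+)=0$, and $y\equiv0$. So $z$, $r$ and $\zeta$ vanish, and the angle equation gives $\phi_1=\phi_2$.\qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{th3}.}
Since $\na u\in L^1(0,T;L^\infty)$ for all $T$, a zero of $\rho_0$ is carried along its particle path. By the Gagliardo--Nirenberg inequality,
\[
\bar\rho_0\le\|\rho-\bar\rho_0\|_\infty\le C\|\rho-\bar\rho_0\|_2^{\frac{r-2}{2r-2}}\|\na\rho\|_r^{\frac r{2r-2}} .
\]
The claim follows from \eqref{decay} with $p=2$.\qed

\end{document}
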